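\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setenumerate[1]{leftmargin=*,label=(\roman*)}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newcommand{\Diff}{\operatorname{Diff}_\partial}
\newcommand{\Map}{\operatorname{Map}_\partial}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}

\title[Pontryagin numbers of bundles over spheres]{Pontryagin numbers of manifold bundles over spheres without block bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Frenck's theorem on the Pontryagin numbers of fiber homotopy trivial manifold bundles over spheres. These numbers are directional derivatives, which reduces the algebra to Poincar\'e duality. A reflection argument replaces block bundles and the Burghelea--Lashof splitting theorem. An appendix treats the borderline case, in which the fiber has three times the dimension of the base.
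\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $M$ be a closed oriented smooth manifold of dimension $d$, and let $k\ge1$ satisfy $d+k=4m$. All cohomology is rational. For a polynomial $P$ of degree $4m$ in the Pontryagin classes, write $P[E]=\langle P(TE),[E]\rangle$. Following \cite{Fre}, we call $P$ \emph{spherical for $M$} if $P[E]\ne0$ for some smooth bundle $M\to E\to S^k$, and \emph{$h$-spherical} if this happens for a fiber homotopy trivial bundle. We reprove the main theorem of that paper.

\begin{bigthm}[Frenck]\label{thm:A}
Assume that $M$ is simply connected and that $k\le\min(\frac{d+2}3,\frac{d-3}2)$.
\begin{enumerate}
\item A monomial $p_{i_1}\cdots p_{i_n}\neq p_m$ of degree $4m$ is $h$-spherical for $M$ exactly when deleting some factor leaves a monomial that is nonzero on $TM$.
\item Suppose that $i\ge1$ is the least index with $p_i(TM)\ne0$. Then some fiber homotopy trivial $M$-bundle over $S^k$ has $p_ip_{m-i}[E]\ne0$ and $p_m[E]\ne0$, while its other monomial Pontryagin numbers vanish. Moreover, these three conditions on $M$ are equivalent: \textup{(a)} $p_m$ is $h$-spherical; \textup{(b)} $p_m$ is spherical; \textup{(c)} $p_j(TM)\ne0$ for some $j\ge1$.
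\item If $\ell>n\ge3$, then $p_1^{n+\ell}$ is spherical for $\CP^n\times\CP^{2\ell}$, but not $h$-spherical.
\end{enumerate}
\end{bigthm}

\noindent We deduce it from a description of all Pontryagin numbers at once. For a tuple $y=(y_1,\dots,y_m)$ with $y_j\in H^{4j-k}(M)$, put
\[P'(y)=\sum_{j=1}^m\Big\langle y_j\cup\frac{\partial P}{\partial p_j}(TM),[M]\Big\rangle.\]
Let $u\in H^k(S^k)$ be the generator with $\langle z\times u,[M\times S^k]\rangle=\langle z,[M]\rangle$ for all $z\in H^d(M)$. Since $u^2=0$ and $P(TM)\in H^{4m}(M)=0$, Taylor's formula shows that for a map $h\colon E\to M\times S^k$ of degree one,
\begin{equation}\label{eq:taylor}
p_j(TE)=h^*\big(p_j(TM)\times1+y_j\times u\big)\text{ for all }j\quad\Longrightarrow\quad P[E]=P'(y).
\end{equation}
Let $L_m$ denote Hirzebruch's $L$-polynomial.

\begin{bigthm}\label{thm:B}
\begin{enumerate}
\item For each fiber homotopy trivial $M$-bundle $E\to S^k$ there is a tuple $y$ with $P[E]=P'(y)$ for all $P$.
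\item Let $M$ and $k$ be as in Theorem~\ref{thm:A}. If $L_m'(y)=0$, there are a fiber homotopy trivial $M$-bundle $E\to S^k$ and an integer $a\ge1$ with $P[E]=aP'(y)$ for all $P$.
\end{enumerate}
\end{bigthm}

\begin{rem}\label{rem:spin}
The bound on $k$ can be replaced by hypothesis (S) of Proposition~\ref{prop:fiber}, together with $d\ge5$. If $W$ is compact, simply connected and spin of dimension $w\ge8$, then concordance stabilization is rationally injective on $\pi_qC(W)$ for $q\le w-6$ \cite[Corollary C]{GKK}. Both theorems therefore hold for simply connected spin manifolds with $d\ge8$ and $k\le d-4$. For $k\le2$, hypothesis (S) is empty or follows from \cite{Cerf}. This covers the additional ranges in \cite[Remark 1.1]{Fre}.
\end{rem}

\subsection{Outline of the argument and earlier work}
The proof in \cite{Fre} develops a construction of Krannich--Kupers--Randal-Williams \cite{KKRW}. Surgery gives a block bundle. The splitting theorem of Burghelea--Lashof \cite{BL}, with Igusa's stability theorem \cite{Igusa}, turns a multiple of it into a bundle. The right normal invariants are found by expanding Pontryagin numbers term by term and solving a triangular system. We keep the surgery step of \cite{KKRW} and change the other two.

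First, we use the classes $y_j$ of the total space as parameters, in place of the Pontryagin classes of the normal invariant. By \eqref{eq:taylor}, a form of which appears in \cite[Section 3.2]{Fre}, one class $y_j$ and one correction in top degree suffice.

Second, surgery gives a diffeomorphism $f$ of $M\times I^{k-1}$, and we make it preserve the coordinates of the cube one at a time. The obstruction at each step is a family of concordances. By turning a disk upside down, we show that $f$ and its mirror image have stably the same obstruction (Lemma~\ref{lem:flip}). Their difference is then unobstructed and has twice the Pontryagin numbers of $f$. The principle that an involution removes such obstructions away from the prime $2$ is not new; see \cite{Hatcher,BL}. Our lemma is a direct substitute for the splitting theorem built on that principle.

The hypotheses of Theorem~\ref{thm:A} force $d=3k$ or $d\ge3k+4$, since $d\ge 3k-2$ and $d\equiv3k\pmod4$. For $d\ne3k$, the only substantial inputs are simply connected surgery, the $h$-cobordism theorem and Igusa's theorem. For $d=3k$, Igusa's theorem gives surjectivity, but not injectivity, in the last degree needed. In \cite[Lemma 2.3]{Fre} this case is also attributed to \cite{BL}, whereas \cite{KKRW,Fre21} apply \cite{BL} only when $d>3k$. We do not rely on that attribution, and prove the case $d=3k$ in Appendix~\ref{app}, from further results stated there and in Remark~\ref{rem:spin}. A reader who grants \cite[Lemma 2.3]{Fre} can skip Lemma~\ref{lem:flip}, Proposition~\ref{prop:fiber} and the appendix.

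\section{Preliminaries}

\subsection{Diffeomorphisms and concordances}
Put $I=[-1,1]$. For a compact manifold $W$, let $\Diff(W)$ be the group of diffeomorphisms that are the identity near $\partial W$. Let $C(W)$ be the group of \emph{concordances}, that is, diffeomorphisms of $W\times I$ that are the identity near $W\times\{-1\}\cup\partial W\times I$. Restriction to $W\times\{1\}$ is a fibration, with exact sequence
\begin{equation}\label{eq:les}
\pi_{q+1}C(W)\to\pi_{q+1}\Diff(W)\xrightarrow{\gamma}\pi_q\Diff(W\times I)\xrightarrow{\iota}\pi_qC(W).
\end{equation}
Here $\gamma$ turns one parameter of a family into a coordinate. The group $\pi_q\Diff(W\times I)$ is abelian. For an element $x$ of it, let $\bar x$ be its conjugate by the reflection of $I$. We call $x$ \emph{homotopically trivial} if the diffeomorphism $\gamma^qx$ of $W\times I^{q+1}$ is homotopic to the identity relative to the boundary, and we use the same term for single diffeomorphisms.

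The stabilization $\sigma\colon C(W)\to C(W\times I)$ takes the product with $\id_I$ and then bends the corners (see \cite[Section 2.2]{GKK}). Igusa's theorem \cite[p.~6]{Igusa} states:
\begin{equation}\label{eq:igusa}
\sigma\text{ is $s$-connected if }\dim W\ge\max(2s+7,\,3s+4).
\end{equation}

\begin{lem}\label{lem:flip}
If $x\in\pi_q\Diff(W\times I)$ is homotopically trivial, then $\sigma^n\iota(x)=\sigma^n\iota(\bar x)$ for large $n$.
\end{lem}

\begin{proof}
Represent $x$ by a family $x_s$, $s\in I^q$. Round the corners of $I\times D^n$, symmetrically under $O(1)\times O(n)$, to get a disk $Q$. We do this so close to the ends of $I$ that $x_s\times\id_{D^n}$ is a diffeomorphism of $W\times Q$. Let $G$ be the group of diffeomorphisms of $W\times Q$ that are the identity near $\partial W\times Q$, and let $\Delta\subset\partial Q$ be a small round $n$-disk centered at $(-1,0)$. Restriction to $W\times\Delta$ is a fibration
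\[G_\Delta\longrightarrow G\longrightarrow\mathcal E,\]
where $\mathcal E$ is the space of embeddings $W\times\Delta\to W\times\partial Q$ that are standard near $\partial W\times\Delta$. Straightening corners identifies $G_\Delta$ with $C(W\times I^n)$ up to homotopy, and $x\times\id$ then represents $\sigma^n\iota(x)$.

Rotate $Q$ through a half turn. This gives an isotopy $r_t$ from the identity to the map $r_1$ that reverses $I$ and one coordinate of $D^n$. Since $x\times\id$ commutes with reflections of $D^n$, the family $r_t^{-1}(x_s\times\id)r_t$ is a homotopy in $G$ from $x\times\id$ to $\bar x\times\id$. Both ends lie in $G_\Delta$, so the homotopy restricts to a class $\lambda\in\pi_{q+1}\mathcal E$. The boundary of $\lambda$ in $\pi_qG_\Delta$ is the difference of the two classes we wish to compare. It remains to lift $\lambda$ to $\pi_{q+1}G$.

Restrict $\lambda$ to the core $W\times\{(-1,0)\}$ and project to $W$. The result is the family
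\[w\longmapsto\operatorname{pr}_W\,x_s(w,\tau(t)),\]
where $\tau(t)$, the $I$-coordinate of $r_t(-1,0)$, runs from $-1$ to $1$. This family is zero in $\pi_{q+1}\Map(W,W)$ because $x$ is homotopically trivial. For large $n$, general position shows that the space of embeddings $W\to W\times S^n$ relative to $\partial W$ has the same $\pi_{q+1}$ as $\Map(W,W)$. So $\lambda$ is trivial on the core. By uniqueness of tubular neighborhoods, $\lambda$ comes from $\pi_{q+1}\Map(W,O(n))$, acting by rotations of $\Delta$. Letting the same rotations act on $Q$ lifts $\lambda$ to $G$.
\end{proof}

Now let $W\subset M$ be a compact submanifold of codimension zero; the main case is $W=M$. Extend $f\in\Diff(W\times I^{k-1})$ by the identity to $M\times S^{k-1}$, and put
\[E_f=(M\times D^k)\cup_f(M\times D^k).\]
We call $f$ \emph{fiberwise} if it commutes with the projection to $I^{k-1}$. Then $E_f$ is a bundle over $S^k$. If $f$ is also homotopically trivial, projecting the homotopy to $M$ shows that this bundle is fiber homotopy trivial.

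For $k\ge2$, the oriented cobordism class $[E_f]$ is additive in $f$. Indeed, a composite $fg$ is isotopic to the juxtaposition of $f$ and $g$, and attaching $M\times(\text{$1$-handle})$ gives a cobordism from $E_f\sqcup E_g$ to $E_{fg}$. Conjugating $f$ by a reflection of the cube reverses the orientation of $E_f$, so it changes the sign of $[E_f]$.

\begin{prop}\label{prop:fiber}
Assume:
\begin{itemize}
\item[\textup{(S)}] for $q\le k-2$ and $n\ge0$, the kernel of $\sigma$ on $\pi_qC(W\times I^n)$ is torsion.
\end{itemize}
Then for each homotopically trivial $f\in\Diff(W\times I^{k-1})$ there is a fiberwise, homotopically trivial $f'$ such that $[E_{f'}]$ is a positive multiple of $[E_f]$.
\end{prop}

\begin{proof}
For $k=1$, take $f'=f$. Otherwise, let $x\in\pi_q\Diff(W\times I^p\times I)$ be homotopically trivial, with $p+q=k-2$. By Lemma~\ref{lem:flip} for $W\times I^p$ and by (S), the class $\iota(x-\bar x)$ has some finite order $a$. By \eqref{eq:les} we can write $a(x-\bar x)=\gamma(x')$ with $x'\in\pi_{q+1}\Diff(W\times I^p)$. The diffeomorphism $\gamma^{q+1}x'$ is homotopically trivial, and its cobordism class is $2a$ times that of $\gamma^qx$. Starting from $x=[f]$, we reach $\pi_{k-1}\Diff(W)$ after $k-1$ such steps.
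\end{proof}

\subsection{Surgery theory}
We use the fundamental theorem of simply connected surgery \cite{Browder}. A degree one normal map to a simply connected $4m$-manifold, $m\ge2$, that is a homotopy equivalence on the boundary can be surgered in its interior to a homotopy equivalence, provided that the two signatures agree.

\begin{prop}\label{prop:surgery}
Let $W\subset M$ be simply connected and let $m\ge2$. Suppose that $L'_m(y)=0$ and that each $y_j$ lies in the image of $H^*(W,\partial W)\to H^*(M)$. Then there are a homotopically trivial $f\in\Diff(W\times I^{k-1})$ and an integer $a\ge1$ with $P[E_f]=aP'(y)$ for all $P$.
\end{prop}

\begin{proof}
The space $Z=(W\times I^k)/\partial(W\times I^k)$ is a finite suspension, so products vanish in $\tilde H^*(Z)$. As $G/O\to BO$ is a rational equivalence, $\xi\mapsto p(\xi)-1$ is an isomorphism $[Z,G/O]\otimes\Q\to\bigoplus_{j\ge1}H^{4j}(Z)$. Regard $Z$ as a quotient of $M\times S^k$. We can then choose $\xi\in[Z,G/O]$ and $a\ge1$ so that, on $M\times S^k$,
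\[p(\xi)=1+a\Big(p(TM)^{-1}\sum\nolimits_jy_j\Big)\times u.\]
The class $\xi$ gives a degree one normal map $h\colon X\to W\times I^k$ that is a diffeomorphism on the boundary. Extend it by the identity to $h\colon E\to M\times S^k$. Stably $TE\cong h^*(TM\oplus\xi)$, so \eqref{eq:taylor} gives $P[E]=aP'(y)$. In particular $E$ has signature zero, as does $M\times S^k$. By Novikov additivity, the surgery obstruction vanishes. After surgeries in $X$, which preserve the cobordism class of $E$, the map $h\colon X\to W\times I^k$ is a homotopy equivalence.

Write $I^k=I^{k-1}\times I$. The $h$-cobordism theorem gives a diffeomorphism $X\cong W\times I^k$ that agrees with $h$ on the boundary, except over the top face of $I^k$. There the two differ by some $f\in\Diff(W\times I^{k-1})$, and $E\cong E_f$. Projecting $h$ to $W\times I^{k-1}$ gives a homotopy from $f$ to the identity relative to the boundary.
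\end{proof}

\section{Prescribing Pontryagin numbers}

\subsection{Proof of Theorem \ref{thm:B}}
For (i), choose the trivialization $h\colon E\to M\times S^k$ to be homotopic to the identity on one fiber. On that fiber $p_j(TE)$ restricts to $p_j(TM)$. By the K\"unneth theorem, the hypothesis of \eqref{eq:taylor} holds for some $y$.

For (ii), suppose first that $d\ge3k+4$. Then \eqref{eq:igusa} with $s=k-1$ gives (S) for $W=M$. Apply Proposition~\ref{prop:surgery} and then Proposition~\ref{prop:fiber}. The case $d=3k$ is proved in Appendix~\ref{app}.\qed

\subsection{Proof of Theorem \ref{thm:A}}
The coefficient of $p_j$ in $L_j$ is
\[s_j=(2/\pi)^{2j}\eta(2j)>0,\qquad\text{where }\eta(t)=1-2^{-t}+3^{-t}-\cdots.\]
This is the formula of \cite[\S1.5]{Hirz}, with Bernoulli numbers written as zeta values. The class $y_m\in H^d(M)\cong\Q$ enters $P'(y)$ only through the coefficient of $p_m$ in $P$. So, given $y_1,\dots,y_{m-1}$, we can and do choose $y_m$ with $L_m'(y)=0$. This choice does not affect $P'(y)$ for monomials $P\ne p_m$.

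\smallskip\noindent(i) The nonzero partial derivatives of a monomial $P$ are positive multiples of the monomials obtained by deleting one factor. If all of them vanish on $TM$, then $P$ is not $h$-spherical, by Theorem~\ref{thm:B}(i). If $\frac{\partial P}{\partial p_j}(TM)\ne0$, Poincar\'e duality gives a class $y_j$ that pairs nontrivially with it. Set the other classes among $y_1,\dots,y_{m-1}$ to zero and apply Theorem~\ref{thm:B}(ii).

\smallskip\noindent(ii) Put $j=m-i$ and make the same choice for the monomial $p_ip_j$, so that $y_j\cup p_i(TM)\ne0$. A monomial $P\ne p_m$ has $P'(y)\ne0$ only if $P=p_jR$ with $R(TM)\ne0$. Here $R$ has degree $4i$, so $R=p_i$ by minimality of $i$. Thus the bundle from Theorem~\ref{thm:B}(ii) has $p_ip_j[E]\ne0$, and
\[0=L_m[E]=s_m\,p_m[E]+s_{i,j}\,p_ip_j[E],\]
where $s_{i,j}$ is the coefficient of $p_ip_j$ in $L_m$. We need $s_{i,j}\ne0$. This is a special case of \cite{BB}, and can be checked directly. Apply the multiplicative sequence $L$ to $(1+\alpha)(1+\beta)$, where $\alpha,\beta$ have degrees $4i,4j$ and square zero. This gives $s_{i,j}=s_is_j-s_m$, or half of that if $i=j$. It is nonzero because
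\[\eta(2i)\eta(2j)<\eta(2i)<1-4^{-i}+9^{-i}<1-4^{-m}<\eta(2m).\]

This proves the first assertion and (c)$\Rightarrow$(a), while (a)$\Rightarrow$(b) is clear. For (b)$\Rightarrow$(c) we follow \cite[Proposition 1.9]{HSS}. Suppose that all $p_j(TM)$ vanish, and let $E\to S^k$ be any $M$-bundle. Each $p_j(TE)$ lifts to the suspension $E/M\cong\Sigma^kM_+$, so all products of these classes vanish. Hence the signature of $E$ is $s_mp_m[E]$. It is zero by Novikov additivity, since $E$ is a union of two copies of $M\times D^k$.

\smallskip\noindent(iii) Here $k=2n$. The class $p_1^{n+\ell-1}$ has degree greater than $d=2n+4\ell$, so $p_1^{n+\ell}$ is not $h$-spherical, by Theorem~\ref{thm:B}(i). For sphericity we use the example of Frenck and Reinhold \cite[Appendix]{Fre}. Take a complex vector bundle $V\to S^{2n}$ of rank $n$ with $c_n(V)\ne0$, and let $F=\mathbb P(V\oplus\mathbb C)$. The hyperplane class $z\in H^2(F)$ satisfies $z^{n+1}=-c_n(V)z$, so $z^{2n}=-c_n(V)z^n\ne0$. As $2n>4$, restriction to the fiber is injective on $H^4(F)$, and therefore $p_1(TF)=(n+1)z^2$. The bundle $F\times\CP^{2\ell}\to S^{2n}$ thus has
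\[p_1^{n+\ell}[F\times\CP^{2\ell}]=\binom{n+\ell}{n}(n+1)^n(2\ell+1)^\ell\,\langle z^{2n},[F]\rangle\ne0.\]
This completes the proof.\qed

\appendix
\section{The borderline case \texorpdfstring{$d=3k$}{d=3k}}\label{app}

\noindent We prove Theorem~\ref{thm:B}(ii) for $d=3k$. The bound $k\le\frac{d-3}2$ then means $k\ge3$.

\subsection*{The case $k=3$}
Here $y_1\in H^1(M)=0$, $y_2\in H^5(M)$ and $y_3\in H^9(M)$. If $M$ is spin, put $M'=M$. Otherwise let $M'$ be the homotopy fiber of $w_2\colon M\to K(\mathbb Z/2,2)$. In both cases $M'$ is simply connected, of finite type, and rationally equivalent to $M$.

By general position, a finite $4$-skeleton of $M'$ embeds in the $9$-manifold $M$, in the homotopy class of the given map. Its regular neighborhood $W$ is simply connected and spin, and carries the rational homology of $M$ in degrees $0$ and $4$. By duality, $y_2$ and $y_3$ lift to $H^*(W,\partial W)$. The result of \cite{GKK} stated in Remark~\ref{rem:spin} gives (S) for $W$. Now apply Propositions~\ref{prop:surgery} and~\ref{prop:fiber}.

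\subsection*{The case $k\ge4$}
We make $f$ fiberwise away from a hypersurface $Y\subset M$. Near $Y$ there is an extra reflection, and with it the surjectivity in Igusa's theorem is enough. We use four classical results.
\begin{itemize}[leftmargin=2.2em]
\item[(C)] \cite{Cerf} If $N$ is compact and simply connected with $\dim N\ge5$, then $C(N)$ is connected.
\item[(W)] \cite[Theorem 3.3]{Wall} Let $(N;\partial_0N,\partial_1N)$ be a manifold triad of dimension at least $6$, with $N$ and $\partial_1N$ simply connected. A degree one normal map to $N$ that is a homotopy equivalence over $\partial_0N$ and its boundary is normally cobordant, relative to $\partial_0N$, to a homotopy equivalence of triads.
\item[(H)] (\cite[Theorem 1]{Hudson}, in the form stated in \cite{BP}.) Let $e\colon K^r\to N^n$ be a map of smooth triads that embeds $\partial_1K=e^{-1}(\partial_1N)$, with $n-r\ge3$. If $(K,\partial_0K)$ is $(2r-n)$-connected and $(N,\partial_0N)$ is $(2r-n+1)$-connected, then $e$ is homotopic, through maps of triads and relative to $\partial_1K$, to an embedding.
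\item[(M)] (A consequence of Morlet's disjunction lemma \cite{BLR}; see \cite[Section 7]{GK}.) Let $K^r$ and $N^n$ be closed, with $1\le k\le n-r-2$. An embedding $K\times I^k\to N\times I^k$ that is fiberwise over a neighborhood of $\partial I^k$ is isotopic, relative to the boundary, to a fiberwise embedding.
\end{itemize}

Choose a handle decomposition of $M$, ordered by index, with one $0$-handle, one $d$-handle, and no handles of index $1$ or $d-1$ \cite{Smale}. Write
\[M=A\cup(Y\times I)\cup B,\]
where $A$ consists of the handles of index at most $d/2$, and $B$ of the others, turned upside down. Both $A$ and $B$ are built from elementary cobordisms $V\colon Y_-\leadsto Y_+$ of index $i\le d/2\le d-k-2$. Each $V$ and each $Y_+$ is simply connected, and so is $Y$.

\begin{lem}\label{lem:handles}
In Proposition~\ref{prop:surgery} with $W=M$, we can choose $f$ to preserve $A\times\{t\}$ and $B\times\{t\}$ for all $t\in I^{k-1}$.
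\end{lem}

\begin{proof}
We perform the surgeries on $h\colon X\to M\times I^k$ in stages. Apply (W) over each $V\times I^k$ in turn, with $\partial_1=Y_+\times I^k$. The remaining surgery problem over $Y\times I\times I^k$, relative to its boundary, has the same obstruction as $h$, namely zero. So we may assume that $h$ restricts to homotopy equivalences of triads
\[(X_V;X_-,X_+)\longrightarrow(V;Y_-,Y_+)\times I^k,\]
and likewise over $Y\times I\times I^k$. By a \emph{fibering} of such a piece we mean a smooth bundle projection to $I^k$ extending the given one over $\partial I^k$. We claim that each fibering of $X_-$ extends to $X_V$.

A homotopy inverse of $h$, restricted to the core of the handle, is a map
\[e\colon(D^i,S^{i-1})\times I^k\longrightarrow(X_V,X_-)\]
that is the inclusion over $\partial I^k$. Both pairs are $(i-1)$-connected, and $2(i+k)-(d+k)+1\le i-1$. By (H) we may assume that $e$ is an embedding. Since $k\le(d-1)-(i-1)-2$, by (M) and isotopy extension we may also assume that $e$ is fiberwise on $S^{i-1}\times I^k$. (For $i=0$, general position suffices.)

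Let $T$ be the union of a collar of $X_-$ and a tubular neighborhood of $e$, chosen fiberwise along $S^{i-1}\times I^k$ and standard over $\partial I^k$. Then $T$ fibers over $I^k$ with fiber $V$, and $T\subset X_V$ is a homotopy equivalence. By excision, van Kampen's theorem and duality, the closure of $X_V\setminus T$ is a simply connected $h$-cobordism, with a given product structure over $\partial I^k$. It is therefore a product, which proves the claim.

By induction, the parts of $X$ over $A$ and $B$ are bundles over $I^k$. Trivialize them, extending the given trivializations over all faces but the top one. Extend this over the middle piece by the $h$-cobordism theorem. The resulting $f$ has the stated property.
\end{proof}

\begin{lem}\label{lem:collar}
Put $\mathcal D^p_q=\pi_q\Diff(Y\times I^p)\otimes\Q$. The map $\gamma^{k-1}\colon\mathcal D^1_{k-1}\to\mathcal D^k_0$ is onto, and $\gamma$ and $\gamma^{k-1}$ have the same kernel on $\mathcal D^0_{k-1}$.
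\end{lem}

\begin{proof}
Let $p\ge1$. As $SO(p)$ is connected, all coordinate reflections of $I^p$ induce the same involution on $\mathcal D^p_q$, and likewise on $\pi_qC(Y\times I^p)$. Since $\dim Y=3k-1\ge\max(2k+3,3k-2)$, statement \eqref{eq:igusa} shows that every element of $\pi_qC(Y\times I^p)$ with $q\le k-2$ is a stabilization. A stabilization is symmetric in the new coordinate, so the involution is trivial on these groups.

By \eqref{eq:les}, the map on $(-1)$-eigenspaces
\[\gamma\colon(\mathcal D^p_{q+1})^-\longrightarrow(\mathcal D^{p+1}_q)^-\]
is therefore onto for $q\le k-2$ and injective for $q+1\le k-2$. Every image under $\gamma$ lies in the $(-1)$-eigenspace, because reflecting the new coordinate reverses a loop. This gives the statement about kernels. It also gives surjectivity, since all of $\mathcal D^k_0$ lies in the image of $\gamma$ by (C).
\end{proof}

Now take $f$ as in Lemma~\ref{lem:handles}. Its restrictions to $\partial A$ and $\partial B$ define classes $\phi_A,\phi_B\in\pi_{k-1}\Diff(Y)$. Its restriction to $Y\times I\times I^{k-1}$ is a concordance between $\gamma^{k-1}\phi_A$ and $\gamma^{k-1}\phi_B$, so these two classes agree by (C). By Lemma~\ref{lem:collar} and \eqref{eq:les}, some multiple $b(\phi_A-\phi_B)$ with $b\ge1$ lifts to $\pi_{k-1}C(Y)$.

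Using this family of concordances on $Y\times I$, we extend the restriction of $f^b$ to $(A\sqcup B)\times I^{k-1}$ to a fiberwise $f'\in\Diff(M\times I^{k-1})$. The diffeomorphism $f^b(f')^{-1}$ is supported in $Y\times I\times I^{k-1}$. By Lemma~\ref{lem:collar}, a positive power of it is isotopic to a fiberwise diffeomorphism. Since $\pi_0\Diff(M\times I^{k-1})$ is abelian, the same holds for $f$. That fiberwise diffeomorphism is homotopically trivial, and it defines the bundle required in Theorem~\ref{thm:B}(ii).\qed

\end{document}
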